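\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\pr}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Optimal deviation probabilities]{Optimal deviation probabilities for regular hypergraphs and arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the number of edges of a $k$-uniform hypergraph on $N$ vertices which lie in a uniformly random set of $m$ vertices. Fiz Pontiveros, Griffiths, Secco and Serra bounded the tails of $X$ in terms of the regularity and the maximum $r$-degree of the hypergraph, and asked for the best possible bound at sparse densities. We find this bound, up to a constant in the exponent, for all $k$, $r$ and $m$. The exponent is a minimum of three terms, and is attained by partial Steiner systems. We also determine the order of the logarithmic upper tail of the number of $k$-term progressions in a random $m$-element subset of $\Z/N\Z$, for $N$ prime and $m/N$ bounded away from $1$. For $k=3$ this addresses a second problem of the same authors.
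\end{abstract}

\maketitle

\section{Introduction}

A random set may contain unusually many copies of a small configuration for several different reasons, and a sharp concentration inequality has to account for all of them. We consider this problem for a $k$-uniform hypergraph $\HH$ on $[N]=\{1,\dots,N\}$. Write $N^{\HH}(B)$ for the number of edges inside a set $B$. Let $B_m$ be a uniformly random $m$-element subset of $[N]$, and put
\[
L^{\HH}(m):=\E N^{\HH}(B_m),\qquad D^{\HH}(B_m):=N^{\HH}(B_m)-L^{\HH}(m).
\]
Let $d(S)$ be the number of edges containing $S$, and let $\bar d_j$ and $\Delta_j$ be the average and the maximum of $d(S)$ over $j$-sets. The hypergraph is \emph{$(j,\eta)$-near-regular} if $|d(S)-\bar d_j|\le\eta\bar d_j$ for every $j$-set $S$, and \emph{$j$-tuple-regular} if this holds with $\eta=0$.

Fiz Pontiveros, Griffiths, Secco and Serra~\cite{FGSS} proved that every $(r-1)$-tuple-regular $\HH$ satisfies
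\begin{equation}\label{eq:old}
\pr{|D^{\HH}(B_m)|>a\Delta_r}\le N^{O_k(1)}\exp\left(-\Omega_k(1)\,a^{2/r}/m\right).
\end{equation}
Their main theorem extends this to near-regular hypergraphs when $a$ is not too small. They showed that~\eqref{eq:old} is sharp when $m/N$ is bounded away from $0$ and $1$. They asked for the best possible bound when $m=o(N)$, and for the order of the logarithmic tail in the case of $3$-term progressions in $\Z/N\Z$, which they left open even for $m=\Theta(N)$.

Most related work concerns the binomial set $B_p$, which contains each vertex independently with probability $p$. For hypergraphs with $\Delta_r=O(1)$ and $\Theta(N^r)$ edges, Warnke~\cite{W17,W20} obtained the optimal upper tail bound for deviations comparable to the mean, also in the model $B_m$. Griffiths, Koch and Secco~\cite{GKS} proved Gaussian asymptotics in both models for a range of moderate deviations, provided the vertex degrees vary substantially. For progressions in $B_p\subseteq[N]$ with $p=o(1)$, Harel, Mousset and Samotij~\cite{HMS1,HMS2} found the asymptotics of the logarithmic upper tail outside a few boundary cases. Triangle counts in $G(n,m)$ are treated in~\cite{AOG}. These results do not cover moderate deviations for a general regular hypergraph in $B_m$, where the low-degree terms, responsible for the Gaussian regime in $B_p$, are absent. General inequalities for sparse polynomials, such as those of~\cite{SS} and the recent one of Dai, He, Wang and Zhu~\cite{DHWZ}, have a term $a^{1/k}$ (up to a logarithm) in the exponent, where we need $a^{1/r}$.

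To state our results, fix $1\le r\le k$ and $1\le s\le\min\{k,r+1\}$. The setting of~\eqref{eq:old} is $s=r$. Put $t:=m/N$ and $\mu:=t^kN^r$, and define
\begin{equation}\label{eq:Psi}
\Psi(a):=\min\left\{a\log\Big(1+\frac a\mu\Big),\ \ m\Big(\frac a\mu\Big)^{2/s},\ \ a^{1/r}\log\frac et\right\}.
\end{equation}
We call the three terms $\Psi_1,\Psi_2,\Psi_3$. They are the costs of a Poisson fluctuation, of a slight global bias of the random set, and of containing a small dense set.

\begin{theorem}\label{thm:reg}
Let $\HH$ be an $(s-1)$-tuple-regular $k$-uniform hypergraph on $[N]$ with maximum $r$-degree $\Delta_r>0$. Then, for all $1\le m\le N$ and $a>0$,
\[
\pr{|D^{\HH}(B_m)|\ge a\Delta_r}\le 2\exp\big(-\Omega_k(1)\,\Psi(a)\big).
\]
\end{theorem}

\begin{remark}\label{rem:compare}
Let $s=r$. The bound~\eqref{eq:old} is trivial unless $m^{r/2}\le a\le m^r$. In that range, with $x:=a^{2/r}/m\ge1$, we have
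\[
\Psi_1\ge x^r\log(1+t^{r-k}),\qquad \Psi_2=t^{-2(k-r)/r}x,\qquad \Psi_3\ge x\log(e/t).
\]
So Theorem~\ref{thm:reg} always gives~\eqref{eq:old} with $2$ in place of $N^{O_k(1)}$. If $k>r$ it also multiplies the exponent by a factor which is at least of order $\log(e/t)$, and is often a power of $1/t$.
\end{remark}

Near-regularity costs one further term, which is omitted when $\eta=0$. No lower bound on $a$ is required.

\begin{theorem}\label{thm:near}
Let $\HH$ be an $(s-1,\eta)$-near-regular $k$-uniform hypergraph on $[N]$ with maximum $r$-degree $\Delta_r>0$. Then, for all $1\le m\le N$ and $a>0$,
\[
\pr{|D^{\HH}(B_m)|\ge a\Delta_r}\le 2\exp\left(-\Omega_k(1)\min\left\{\Psi(a),\ m\Big(\frac{a\Delta_r}{\eta t^ke(\HH)}\Big)^2\right\}\right).
\]
\end{theorem}

\begin{remark}
Both theorems allow non-negative edge weights. If $s=r\ge2$ and $a\Delta_r\ge e(\HH)(\eta t^{k-1})^{r/(r-1)}$, as is assumed in~\cite[Theorem~1.2]{FGSS}, then the new term is at least $a^{2/r}/m$, because $e(\HH)\le N^r\Delta_r$. Hence Theorem~\ref{thm:near} contains that result.
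\end{remark}

The function $\Psi$ cannot be improved. Note that $|D^{\HH}(B_m)|$ never exceeds $m^r\Delta_r$.

\begin{theorem}\label{thm:sharp}
For infinitely many $N$ there is an $(s-1)$-tuple-regular $k$-uniform hypergraph $\HH$ on $[N]$, with $\Delta_r=1$, which has the following property. For all $\tau>0$, $m\le(1-\tau)N$ and $1\le a\le cm^r$,
\[
\pr{D^{\HH}(B_m)\ge a}\ge c\exp\big(-C\Psi(a)\big),
\]
where $c,C>0$ depend only on $k$ and $\tau$.
\end{theorem}

For $s=r$ the remaining values of $m$ are settled by Proposition~\ref{prop:dense}: when $m\ge N/2$ the optimal exponent is $a^{2/r}/(N-m)$.

In the binomial model our estimates extend the known Gaussian range, with no regularity assumption.

\begin{theorem}\label{thm:p}
Let $k>r\ge2$, and let $\HH=\HH_N$ be $k$-uniform hypergraphs on $[N]$ with $\Delta_r=O(1)$ and $h=\Omega(N^r)$ edges. Suppose that $p$ is bounded away from $1$, that $p^{k-1}N^{r-1}\to\infty$, and that
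\[
(pN)^{-1/2}\ll\delta\ll\big(p^{k-r}\log^r(e/p)\big)^{1/(2r-1)}.
\]
Then
\[
\pr{N^{\HH}(B_p)\ge(1+\delta)p^kh}=\exp\left(-(1+o(1))\frac{\delta^2ph^2}{2(1-p)\sum_vd(v)^2}\right),
\]
and the same estimate holds for the lower tail.
\end{theorem}

For such hypergraphs the upper limit on $\delta$ is $p^{(k-r)/(r-1)}$ in~\cite{FGSS} and $p^{(k-r)/(2r-2)}$ in~\cite{GKS}. The exponent $(k-r)/(2r-1)$ was suggested in~\cite{GKS}, in the model $B_m$. For progressions in $[N]$ with $p=o(1)$, Theorem~\ref{thm:p} is the Gaussian case of~\cite{HMS2}.

Finally, let $D^k(B_m)$ be the deviation of the number of $k$-term arithmetic progressions in $B_m\subseteq\Z/N\Z$.

\begin{theorem}\label{thm:AP}
For $k\ge3$ and $\tau>0$ there are $c,C>0$ such that, for all primes $N$, all $m\le(1-\tau)N$ and all $1\le a\le cm^2$,
\[
ce^{-C\psi}\le\pr{D^k(B_m)\ge a}\le\pr{|D^k(B_m)|\ge a}\le2e^{-c\psi},
\]
where $\mu=m^k/N^{k-2}$ and
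\[
\psi:=\min\big\{a\log(1+a/\mu),\ m(a/\mu)^{2/3},\ \sqrt a\,\log(eN/m)\big\}.
\]
\end{theorem}

For example, if $m/N$ is bounded away from $0$ and $1$ and $N\ll a\ll N^2$, then $-\log\pr{D^k(B_m)\ge a}$ has order $\min\{a^2/N^2,\,a^{2/3}/N^{1/3}\}$. The behaviour changes at $a=N^{5/4}$.

\subsection{Layout of the article}
Section~\ref{sec:aux} reduces the upper bounds to a moment estimate, Proposition~\ref{prop:chaos}. This estimate and Theorem~\ref{thm:near} are proved in Section~\ref{sec:main}. Sections~\ref{sec:p} and~\ref{sec:AP} treat the binomial model and progressions. Section~\ref{sec:LB} contains the lower bounds, and Section~\ref{sec:final} some closing remarks. The extremal hypergraphs are built in the appendix.

\section{Overview and auxiliary results}\label{sec:aux}

We work with moments rather than martingales. After passing to $B_p$ and decoupling, we must bound a multilinear form in sparse random vectors. We replace each vector either by a scaled vector of random signs or by a small deterministic set. Every term in which some random signs remain is bounded using Lata\l a's theorem on Gaussian chaoses. The other terms are bounded by first removing a dense core from the random set.

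\subsection{Notation}
We write $\|X\|_q:=(\E|X|^q)^{1/q}$, $x_+:=\max\{x,0\}$, $y_S:=\prod_{v\in S}y_v$ and $h:=e(\HH)$. The symbol $\lesssim$ hides a constant factor. Constants depend only on $k$ unless we say otherwise, and $c,C$ may change from line to line.

Given $p\in(0,1]$, put $\ell:=\log(e/p)$ and $\mu:=p^kN^r$, and let $R:=R_1+R_2+R_3$, where
\[
R_1(q):=\frac q{\log(1+\sqrt{q/\mu})},\qquad R_2(q):=\mu\Big(\frac q{pN}\Big)^{s/2},\qquad R_3(q):=\Big(\frac q\ell\Big)^r.
\]
For $p=t$ we have $R_i(\Psi_i(a))=a$ for $i=2,3$, and $a\le R_1(\Psi_1(a))\lesssim a$. Thus, for $p=t$ and $\lambda\ge1$,
\begin{equation}\label{eq:R}
a\le R(\Psi(a))\lesssim a,\qquad \lambda^{1/2}R(q)\le R(\lambda q)\le\lambda^rR(q).
\end{equation}

\subsection{Auxiliary results}
We extend the deviation to sets of every size by
\[
F(B):=N^{\HH}(B)-L^{\HH}(|B|)=\sum_{S\subseteq B,\ |S|=k}\big(d(S)-\bar d_k\big).
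\]
The next lemma lets us change model without a polynomial loss.

\begin{lemma}\label{lem:transfer}
If $k\le m_1\le m_2\le 2m_1$ and $q\ge1$, then $\|F(B_{m_2})\|_q\lesssim\|F(B_{m_1})\|_q$. The same holds for $F_+$.
\end{lemma}

Let $\xi_v:=1_{v\in B_p}-p$. For a function $w$ on $j$-sets define
\[
X_j(w):=p^{k-j}\sum_{|S|=j}w(S)\,\xi_S .
\]
Expanding the product of the indicators gives
\begin{equation}\label{eq:expand}
F(B_p)=\sum_{j=1}^kX_j(d-\bar d_j).
\end{equation}
By double counting, $(s-1,\eta)$-near-regularity implies $(j,\eta)$-near-regularity for all $j<s$. In particular the terms $j<s$ vanish in the regular case.

Our main estimate concerns a partite version of $X_j$. Let $V$ be the disjoint union of $N$-element sets $V_1,\dots,V_j$, and let $T\ge0$ be a weight function on $V_1\times\dots\times V_j$, whose elements we call edges. Let $B$ be a $p$-random subset of $V$, let $(\eps_v)_{v\in V}$ be independent uniform signs, and put
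\[
Z:=\sum_xT(x)\prod_{v\in x}\eps_v1_{v\in B}.
\]

\begin{prop}\label{prop:chaos}
Let $r<j\le k$, and suppose that any $r$ vertices lie in edges of total weight at most $1$. Put $\nu:=p^jN^r$. Then, for all $q\ge2$,
\[
\|Z\|_q\lesssim A(q):=\frac q{\log(1+\sqrt{q/\nu})}+\nu\Big(\frac q{pN}\Big)^{(r+1)/2}+\Big(\frac q\ell\Big)^r.
\]
\end{prop}

It has the following consequence for the terms of~\eqref{eq:expand}.

\begin{lemma}\label{lem:levels}
Let $q\ge2$ and $1\le j\le k$.
\begin{enumerate}
\item[(i)] For every $w$ we have $\|X_j(w)\|_q\lesssim\max|w|\cdot p^kN^j\big(\sqrt{q/pN}+q/pN\big)^j$.
\item[(ii)] Suppose that $\Delta_r\le1$ and $|w|\le d+\bar d_j$, and, if $k=r$, that $q\le2pN$. If $j\ge s$ or $q\ge pN$, then $\|X_j(w)\|_q\lesssim R(q)$.
\end{enumerate}
\end{lemma}

\subsection{Probability inequalities}
We use the inequalities of Khintchine and Bernstein, and the Chernoff bound
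\begin{equation}\label{eq:chernoff}
\pr{\mathrm{Bin}(n,p)\ge x}\le(enp/x)^x\qquad(x>0).
\end{equation}
We also need three further known results.

\emph{Decoupling}~\cite[Theorem~3.1.1]{dlPG}. For $q\ge1$, the $L^q$ norm of $\sum_{|S|=j}w(S)\xi_S$ is at most $O_j(1)$ times that of $\sum w(\{x_1,\dots,x_j\})\xi^{(1)}_{x_1}\cdots\xi^{(j)}_{x_j}$. Here the sum is over distinct $x_1,\dots,x_j$, and the $\xi^{(i)}$ are independent copies of $\xi$.

\emph{Finner's inequality}~\cite{Fin}. Let each $G_x\ge0$ be a function of the variables indexed by $x$ in a family of independent variables. If $T\ge0$ and $\sum_{x\ni v}T(x)\le1$ for all $v$, then $\E\prod_xG_x^{T(x)}\le\prod_x(\E G_x)^{T(x)}$.

\emph{Lata\l a's theorem}~\cite{Lat}. For an array $T'$ with $n$ indices and a partition $\mathcal J$ of $[n]$, let $\|T'\|_{\mathcal J}$ be the supremum of $\sum_xT'(x)\prod_{J\in\mathcal J}f_J(x_J)$ over functions $f_J$ of Euclidean norm $1$. For independent standard Gaussians $g^{(i)}_v$ and $q\ge2$,
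\begin{equation}\label{eq:latala}
\Big\|\sum_xT'(x)g^{(1)}_{x_1}\cdots g^{(n)}_{x_n}\Big\|_q\le O_n(1)\sum_{\mathcal J}q^{|\mathcal J|/2}\|T'\|_{\mathcal J}.
\end{equation}

We refer to the following observation as \emph{positivity}. Consider an even moment of a polynomial in the variables $\eps_v$ and $1_{v\in B}$. It does not decrease if each coefficient is replaced by a number at least as large as its absolute value. If the coefficients are non-negative, it also does not decrease when some of the signs are replaced by $1$ or by standard Gaussians. Both facts follow by expanding the moment.

\subsection{Proofs of auxiliary results}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Choose $B_{m_1}$ uniformly inside $B_{m_2}$. Then
\[
\E[F(B_{m_1})\mid B_{m_2}]=\binom{m_1}k\binom{m_2}k^{-1}F(B_{m_2}).
\]
The coefficient is $\Omega_k(1)$, so Jensen's inequality gives both claims.
\end{proof}

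\begin{proof}[Proof of Lemma~\ref{lem:levels}, assuming Proposition~\ref{prop:chaos}]
Rounding $q$ up to an even integer affects only the constants. Decoupling, symmetrisation and positivity give $\|X_j(w)\|_q\lesssim p^{k-j}\|Z\|_q$, where $T(x)=|w(\{x_1,\dots,x_j\})|$ for distinct $x_i$, and $T(x)=0$ otherwise.

For (i), replace $T$ by the constant $\max|w|$. Then $Z$ factorises into $j$ independent sums, each of norm $O(\sqrt{pNq}+q)$ by Bernstein's inequality.

For (ii), note first that if $q\ge pN$ then
\[
\mu(q/pN)^r=p^{k-r}q^r\lesssim R(q).
\]
This follows by comparison with $R_3$ if $k>r$, and with $R_2$ if $k=r$. If $j\le r$ we have $|w|\le2N^{r-j}$, and the claim follows from (i). If $j>r$, then $\sum_{S\supseteq S_0}|w(S)|\lesssim1$ for every $r$-set $S_0$, so Proposition~\ref{prop:chaos} applies. Since $\mu=p^{k-j}\nu$, concavity gives $\log(1+\sqrt{q/\nu})\ge p^{(k-j)/2}\log(1+\sqrt{q/\mu})$. Therefore
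\[
\|X_j(w)\|_q\lesssim p^{k-j}A(q)\le R_1(q)+\mu(q/pN)^{(r+1)/2}+R_3(q)\lesssim R(q),
\]
where the last step uses $s/2\le(r+1)/2\le r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:near}}\label{sec:main}

\subsection{Deduction from Proposition~\ref{prop:chaos}}
Scale the weights so that $\Delta_r=1$, and take $p=t$. We may assume $m\ge k$ and $a\le m^r$, since otherwise the probability is zero.

With probability $\Omega_k(1)$ we have $\max\{k,m/2\}\le|B_p|\le m$. So Lemma~\ref{lem:transfer} gives $\|D^{\HH}(B_m)\|_q\lesssim\|F(B_p)\|_q$. Apply Lemma~\ref{lem:levels} to the terms of~\eqref{eq:expand}. For $j<s$ and $q<m$ use part (i), with $|d-\bar d_j|\lesssim\eta h/N^j$, and otherwise use part (ii). We obtain
\begin{equation}\label{eq:moments}
\|D^{\HH}(B_m)\|_q\lesssim\|F(B_p)\|_q\lesssim R(q)+\eta t^kh\sqrt{q/m}
\end{equation}
for all $q\ge2$, subject to $q\le2m$ if $k=r$.

Let $q$ be $c$ times the minimum in Theorem~\ref{thm:near}, with $c$ small. If $k=r$ then $a\le\mu$, so $q\le\Psi_2(a)\le m$. If $q\ge2$, then~\eqref{eq:R} and~\eqref{eq:moments} give $\|D^{\HH}(B_m)\|_q\le a/e$, and the probability is at most $e^{-q}$ by Markov's inequality. If $q<2$ it is trivially at most $2e^{-q/3}$. This proves Theorems~\ref{thm:near} and~\ref{thm:reg}.

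The rest of the section proves Proposition~\ref{prop:chaos}.

\subsection{Boundary cases}
We have $A(\lambda q)\le\lambda^rA(q)$ for $\lambda\ge1$. By integrating the tail, it is therefore enough to find constants $C,q_0$ such that
\begin{equation}\label{eq:goal}
\pr{|Z|>CA(q)}\le2e^{-q}\qquad\text{for all even }q\ge q_0.
\end{equation}
Fix $q$, and put
\[
A:=A(q),\qquad\rho:=N/q,\qquad\zeta:=1/(4r^3).
\]
Note that $A\ge\sqrt{\nu q}$. Write $e(W)$ for the total weight of the edges inside $W\subseteq V$. Then $e(W)\le|W|^r$ and $e(V)\le N^r$. Let $p_0$ be a small constant, to be fixed in Lemma~\ref{lem:core}. We first dispose of four cases.

\medskip
\emph{The case $r=1$.} Finner's inequality gives $\E e^{\pm\lambda Z}\le\exp(\nu(\cosh\lambda-1))$. For $\lambda=\log(1+\sqrt{q/\nu})$ this is at most $e^q$, so $\pr{|Z|>2q/\lambda}\le2e^{-q}$. From now on $r\ge2$.

\medskip
\emph{The case $q\ge N$.} By~\eqref{eq:chernoff}, $\pr{|B|\ge Cq/\ell}\le(ejp\ell/C)^{Cq/\ell}\le e^{-q}$ for large $C$. As $|Z|\le|B|^r$, this gives~\eqref{eq:goal}.

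\medskip
\emph{The case $\rho<p^{-4j}$ and $p>p_0$.} Here $|Z|\le N^r\lesssim(q/\ell)^r$ always.

\medskip
\emph{The case $q\le p^{-\zeta}$ and $\nu\le p^{-1/r}$.} We expand $\E Z^q$ by connected components, as in~\cite{SS}. Let $w_n$ be the sum of $p^{|x_1\cup\dots\cup x_n|}\prod_iT(x_i)$ over sequences of $n$ edges which form a connected hypergraph. A sequence contributes to $\E Z^q$ only if each of its components has at least two terms. So, for every $\lambda>0$,
\begin{equation}\label{eq:cluster}
\E Z^q\le q!\,\lambda^{-q}\exp\Big(\sum_{n=2}^q\frac{w_n\lambda^n}{n!}\Big).
\end{equation}

To bound $w_n$, first expose $x_1$, which contributes at most $\nu$. While unseen vertices remain, some edge of the sequence has $\alpha$ seen vertices, with $1\le\alpha<j$. There are at most $2^jq^{r+1}$ ways to choose its position, its seen coordinates, and the first $\min\{\alpha,r\}$ of its seen vertices. Summing over the edge then contributes at most
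\[
p^{j-\alpha}N^{(r-\alpha)_+}\le p^{1/r^2}.
\]
Indeed, the left side equals $\nu^{1-\alpha/r}p^{\alpha(j-r)/r}$ if $\alpha\le r$, and is at most $p$ otherwise. So each step contributes at most $2^jp^{1/(2r^2)}$.

If all vertices are seen after $i$ steps, then each part contains at most $i+1$ of them, and each remaining edge contributes at most $(i+1)^r$. Since $p=e^{1-\ell}$ and $i^{rn}e^{-ci\ell}\le(rn/c\ell)^{rn}$, we get
\[
w_n\le\nu\sum_{i<n}\big(2^jp^{1/(2r^2)}\big)^i(i+1)^{rn}\le\nu C^n\big(1+(n/\ell)^{rn}\big).
\]
The sum in~\eqref{eq:cluster} is therefore at most
\[
\nu(e^{C\lambda}-1)^2+\nu\sum_{n=2}^qb_n^n,\qquad b_n:=eC\lambda n^{r-1}/\ell^r.
\]
Take $\lambda=cq/A$ with $c$ small. Then $C\lambda\le\log(1+\sqrt{q/\nu})$, so the first term is at most $q$. Also $b_n\le1/2$, as $A\ge(q/\ell)^r$. So the second term is at most $\nu\sum_nb_n^22^{2-n}\lesssim\nu\lambda^2\le q$. Hence $\|Z\|_q\lesssim q/\lambda\lesssim A$, and~\eqref{eq:goal} follows.

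\medskip
We may now assume that $r\ge2$, that $\rho\ge1$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $\rho\ge p^{-4j}$;
\item[(b)] $\rho<p^{-4j}$, $q\le p^{-\zeta}$ and $\nu>p^{-1/r}$;
\item[(c)] $\rho<p^{-4j}$, $q>p^{-\zeta}$ and $p\le p_0$.
\end{enumerate}
Call a quantity \emph{negligible} if it is $O(\rho^{-c}A)$ for some constant $c>0$. The middle term of $A$ is
\[
M:=p^{j-r}q^r(p\rho)^{(r-1)/2}.
\]

\begin{lemma}\label{lem:negl}
For each fixed $\omega>0$ the quantity $p^\omega q^r$ is negligible. In cases (a) and (b), so is $q^r$.
\end{lemma}

\begin{proof}
In case (a), $A\ge M\ge p^jq^r\rho^{1/2}\ge q^r\rho^{1/4}$. In the other cases $p\le\rho^{-1/(4j)}$, so it suffices to gain a power of $p$. In case (b), $q^r\le p^{-1/(4r)}\le p^{1/(4r)}\sqrt\nu$. In case (c), $p^\omega q^r\lesssim p^{\omega/2}(q/\ell)^r$.
\end{proof}

\subsection{Replacing one coordinate}
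The next lemma uses the division of a Rademacher sum into large and small coefficients, familiar from~\cite{MS}. Every term in its conclusion is a $q$th power of a linear form in $g$, which allows us to apply it to one coordinate after another.

\begin{lemma}\label{lem:replace}
Let $q$ be even and let $1\le u\le q$ be an integer. Let $B$ be a $p$-random subset of a finite set $V_0$, and let $\mathcal D$ be a family of subsets of $V_0$ which is closed under taking subsets. Then, for all $g\in\mathbb R^{V_0}$,
\begin{multline*}
\E\Big[1_{B\in\mathcal D}\Big(\sum_{v\in B}\eps_vg_v\Big)^q\Big]\le C^qp^{q/2}\,\E\Big(\sum_{v\in V_0}\eps_vg_v\Big)^q\\
+\Big(\frac{Cq}u\Big)^q\sum_{\substack{U\in\mathcal D\\|U|\le u}}\ \sum_{\sigma\in\{\pm1\}^U}\Big(\sum_{v\in U}\sigma_vg_v\Big)^q.
\end{multline*}
\end{lemma}

\begin{proof}
Write $q=2n$ and $G:=\|\sum_{v\in V_0}\eps_vg_v\|_q$, and assume $G>0$. Let $\Sigma$ be the sum of all but the $n$ largest of the numbers $g_v^2$. Keeping the terms of $G^q$ in which $n$ distinct indices occur twice each, we get
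\[
G^q\ge\frac{(2n)!}{2^nn!}\,\Sigma^n\ge(q\Sigma/4)^n.
\]
Put $\lambda:=\sqrt p\,G/q$ and $Y:=\sum_{v\in B}\min\{1,g_v^2/\lambda^2\}$. Then $\E Y\le p(n+\Sigma/\lambda^2)\le5q$. The summands are independent and lie in $[0,1]$, so $\E e^Y\le e^{9q}$, and hence $\|Y\|_q\lesssim q$.

Condition on a value of $B$ in $\mathcal D$. By Khintchine's inequality, the terms with $|g_v|\le\lambda$ have a sum of $L^q$ norm at most $\lambda\sqrt{qY}$. The other indices in $B$ number at most $Y$. They split into at most $1+Y/u$ members of $\mathcal D$, each of size at most $u$. Averaging over $B$, the $q$th root of the left side is
\[
\lesssim q\lambda+\frac qu\max_{U\in\mathcal D,\,|U|\le u}\ \sum_{v\in U}|g_v|.
\]
Since $q\lambda=\sqrt p\,G$, the lemma follows.
\end{proof}

\subsection{Terms containing random signs}

\begin{lemma}\label{lem:mixed}
Let $I\subsetneq[j]$ and $z:=|I|$. For $i\in I$ let $U_i\subseteq V_i$ have size at most $q$, and put
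\[
\Phi:=p^{(j-z)/2}\Big\|\sum_xT(x)\prod_{i\in I}1_{x_i\in U_i}\prod_{i\notin I}\eps_{x_i}\Big\|_q.
\]
Then $\Phi\lesssim A$. If $z\ge1$, then $\Phi$ is negligible.
\end{lemma}

\begin{proof}
Let $n:=\min\{j-z,2r\}$. By positivity we may replace the signs by Gaussians in $n$ of the coordinates outside $I$, and by $1$ in the others. This gives a Gaussian chaos whose array $T'\ge0$ has $n$ indices. If $\alpha$ of these indices are fixed, the sum of $T'$ over the others is at most
\[
\Lambda_\alpha:=q^{(r-\alpha)_+}\rho^{(r-z-\alpha)_+}.
\]
To see this, fix $(r-\alpha)_+$ further coordinates of $x$, using those in $I$ first.

Let $\mathcal J$ be the partition giving the largest term in~\eqref{eq:latala}, and suppose it has $b$ blocks. Divide the blocks into two groups, covering $\alpha$ and $\beta=n-\alpha$ indices, with $\beta-\alpha\ge0$ as small as possible. The first group may be empty, and $\alpha\le r$. Cauchy--Schwarz with weights $T'$, applied to the products of the $f_J$ over the two groups, gives $\|T'\|_{\mathcal J}^2\le\Lambda_\alpha\Lambda_\beta$. Thus $\Phi^2\lesssim p^{j-z}q^{\kappa}\rho^y$, where
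\[
\kappa:=b+(r-\alpha)+(r-\beta)_+,\qquad y:=(r-z-\alpha)_++(r-z-\beta)_+.
\]

\emph{Case 1: $n=j-z$ and $\beta\le r-z$.} Then $\kappa=b+2r-n\le2r$ and $y=2r-j-z\le r-1-z$. Hence
\[
\Phi\lesssim p^{j-r}q^r(p\rho)^{y/2}=M^{y/(r-1)}\big(p^{j-r}q^r\big)^{1-y/(r-1)}.
\]
By Lemma~\ref{lem:negl} this is $O(A)$, and it is negligible if $z\ge1$.

\emph{Case 2: $z=\alpha=0$.} Then $b=1$ and $\beta=n>r$, so $\Phi^2\lesssim p^jq^{r+1}\rho^r=\nu q\le A^2$.

\emph{Case 3: neither of the above.} Then either $\beta>r-z$, or $\alpha=\beta=r$. In both situations $y=(r-z-\alpha)_+\le r-1$. We claim that
\begin{equation}\label{eq:ky}
\kappa+y\le2r.
\end{equation}
If $\beta-\alpha\le1$, then $y=0$ and $\beta\le r$, so $\kappa=b+2r-n\le2r$.

Suppose that $\beta-\alpha\ge2$, so that $\beta>r-z$. Let $b'$ be the number of blocks in the second group. Each has size at least $\beta-\alpha$, since otherwise moving it would improve the division. So $b'\le\beta/(\beta-\alpha)\le1+\alpha/2$, and hence $b'\le\max\{1,\alpha\}$. If $\alpha\ge1$, then $b'+y\le\max\{\alpha,r-z\}$. If $\alpha=0$, then $z\ge1$ and $b'+y=1+(r-z)_+$. Either way $b'+y\le\min\{r,\beta\}$. Finally $b\le\alpha+b'$ gives $\kappa\le2r+b'-\min\{r,\beta\}$, and~\eqref{eq:ky} follows.

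By~\eqref{eq:ky},
\[
\Phi^2\lesssim p^{j-z}q^{2r-y}\rho^y=p^\omega\,\nu^{y/r}\,(q^{2r})^{1-y/r},\qquad\omega:=j-z-jy/r.
\]
If $y=0$ then $\omega\ge1$. If $y>0$ then $z\le r-y$, so $\omega\ge(j-r)(r-y)/r\ge1/r$. As $\nu\le A^2$, we obtain $\Phi\lesssim A^{y/r}(p^{1/(2r)}q^r)^{1-y/r}$. This is negligible by Lemma~\ref{lem:negl}, because $y<r$.
\end{proof}

\subsection{Removing a dense core}
Given $\Gamma>0$ and $W\subseteq V$, call a set $B\subseteq V$ \emph{$W$-tame} if
\[
e(W\cup U)-e(W)\le\Gamma\qquad\text{for all }U\subseteq B\text{ with }|U|\le jq.
\]
This property is inherited by subsets, and depends only on $B\setminus W$. The next lemma is responsible for the logarithm in $\Psi_3$. The idea of counting sets of large minimum degree comes from the cores of~\cite{HMS1,HMS2}. We count them using a small fingerprint, in the style of the container method.

\begin{lemma}\label{lem:core}
There are a negligible $\Gamma$ and a family $\mathcal W$ of $e^{O(q)}$ sets, each of size at most $\min\{q,O(q/\ell)\}$, such that with probability at least $1-e^{-q}$ the set $B$ is $W$-tame for some $W\in\mathcal W$.
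\end{lemma}

\begin{proof}
In cases (a) and (b) take $\mathcal W=\{\emptyset\}$ and $\Gamma=(jq)^r$. In case (c) put
\[
n:=(j+1)q,\qquad\lambda:=p^{\zeta/2}q^{r-1},\qquad\Gamma:=jq\lambda.
\]
In each case $\Gamma$ is negligible by Lemma~\ref{lem:negl}.

Assume (c). Choose $W\subseteq B$ with $|W|\le n$ so as to maximise $e(W)-\lambda|W|$. Every vertex of $W$ then has degree at least $\lambda$ in $W$. Moreover, if $|W|\le q$ then $B$ is $W$-tame. Since $\log\rho=O(\ell)$, for each constant $K$ there are $e^{O(q)}$ subsets of $V$ of size at most $Kq/\ell$. So it suffices to show that $|W|=O(q/\ell)$ with probability at least $1-e^{-q}$, with a constant independent of $p_0$. This bound is at most $q$ once $p_0$ is small.

For $S\subseteq V$ and $v\in V$, let $d_S(v)$ be the weight of the edges through $v$ whose other vertices lie in $S$. Define
\[
\mathcal C(S):=\{v\in V:\ d_S(v)\ge\lambda\ell^{1-j}/2\}.
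\]
As $j-1\ge r$, we have $\sum_vd_S(v)\le j|S|^r$. Hence $|\mathcal C(S)|\lesssim\ell^jp^{-\zeta/2}q$ whenever $|S|\le4n/\ell$.

Let $S$ contain each vertex of $W$ independently with probability $1/\ell$. For $v\in W$ we have $\E d_S(v)\ge\lambda\ell^{1-j}$. Any two vertices lie in edges of $W$ of total weight at most $n^{r-2}$, so $\mathrm{Var}\,d_S(v)\le jn^{r-2}\,\E d_S(v)$. By Chebyshev's inequality and $q>p^{-\zeta}$,
\[
\pr{v\notin\mathcal C(S)}\le4jn^{r-2}\ell^{j-1}/\lambda\lesssim\ell^jp^{\zeta/2},
\]
which is at most $1/4$ if $p_0$ is small. By Markov's inequality, some $S$ satisfies both $|S|\le4n/\ell$ and $|W\cap\mathcal C(S)|\ge|W|/2$. In particular $|W|\le2|B\cap\mathcal C(S)|$.

On the other hand, for each fixed $S$ of size at most $4n/\ell$ and each $K\ge1$, \eqref{eq:chernoff} gives
\[
\pr{|B\cap\mathcal C(S)|\ge Kq/\ell}\le\big(C\ell^{j+1}p^{1-\zeta/2}\big)^{Kq/\ell}\le e^{-Kq/2}
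\]
if $p_0$ is small. A union bound over the $e^{O(q)}$ sets $S$, with $K$ large, completes the proof.
\end{proof}

\subsection{Completing the proof of Proposition~\ref{prop:chaos}}
Fix a constant $\theta\in(0,1)$ so small that $\rho^{\theta j}$ times any of the negligible quantities in Lemmas~\ref{lem:mixed} and~\ref{lem:core} is $O(A)$. Let $q_0:=1/\theta$ and $u:=\lfloor\theta q\rfloor$. Each $V_i$ has at most $(2eN/u)^u\le(C\rho^\theta)^q$ signed subsets of size at most $u$.

Fix $W\in\mathcal W$, and let $\mathcal E_W$ be the event that $B$ is $W$-tame. Write $Z=\sum_{I\subseteq[j]}Z_I$, where $Z_I$ collects the edges $x$ with $\{i:x_i\in W\}=I$. Clearly $|Z_{[j]}|\le|W|^r\lesssim A$.

Let $I\ne[j]$. By positivity, conditionally on $B$, we may replace $\eps_v1_{v\in B}$ by $1$ for all $v\in W$ in bounding $\E[1_{\mathcal E_W}Z_I^q]$. Now apply Lemma~\ref{lem:replace} to each coordinate $i\notin I$ in turn, with the other coordinates fixed and $V_0=V_i\setminus W$. Take $\mathcal D$ to consist of the sets whose union with the sets currently occupying the other coordinates is $W$-tame. Here a coordinate already replaced by random signs is regarded as occupied by the empty set.

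Each resulting term is indexed by a set $J\subseteq[j]\setminus I$ and by signed sets $U_i\subseteq V_i\setminus W$ for $i\in J$, of size at most $u$, whose union $U$ is $W$-tame. The coordinates outside $I\cup J$ carry random signs multiplied by $\sqrt p$. By positivity we may drop the signs of the $U_i$, and extend the random signs to the whole of $V_i$. Up to a constant, the $q$th root of the term is then:
\begin{itemize}
\item at most $e(W\cup U)-e(W)\le\Gamma$ if $I\cup J=[j]$, since then $J\neq\emptyset$;
\item negligible if $\emptyset\ne I\cup J\ne[j]$, by Lemma~\ref{lem:mixed} with $U_i=W\cap V_i$ for $i\in I$;
\item at most $A$ if $I=J=\emptyset$, again by Lemma~\ref{lem:mixed}.
\end{itemize}
For each $J$ there are at most $(C\rho^\theta)^{q|J|}$ terms. By the choice of $\theta$ we conclude that $\|1_{\mathcal E_W}Z\|_q\le C_1A$ for a constant $C_1$. Therefore
\[
\pr{|Z|>CA}\le e^{-q}+|\mathcal W|\,(C_1/C)^q\le2e^{-q}
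\]
for large $C$. This is~\eqref{eq:goal}.\qed

\section{Deviations in $B_p$ -- Proof of Theorem~\ref{thm:p}}\label{sec:p}

We have $N^{\HH}(B_p)-p^kh=\sum_{j=1}^kX_j(d)$. The term $X_1(d)$ is a sum of independent centred variables, with variance $\sigma^2=p^{2k-1}(1-p)\sum_vd(v)^2$, and $\sum_vd(v)^2=\Theta(N^{2r-1})$. Put $x:=\delta p^kh/\sigma$. Then $x^2=\Theta(\delta^2pN)\to\infty$. The hypotheses force $\delta\to0$, so each summand is $O(p^{k-1}N^{r-1})=o(\sigma/x)$. Under these conditions Kolmogorov's exponential bounds~\cite[Theorem~5.2.2]{St} give
\[
\pr{\pm X_1(d)\ge(1+o(1))x\sigma}=\exp\big(-(1+o(1))x^2/2\big).
\]

For the other terms, apply Lemma~\ref{lem:levels}(ii) with $s=2$ and $q=x^2$, after rescaling. Since $q\ll pN\ll\mu$,
\[
\Big\|\sum_{j\ge2}X_j(d)\Big\|_q=O\Big(\delta\sqrt{\mu pN}+\delta^2\mu+(\delta^2pN/\ell)^r\Big)=o(\delta\mu),
\]
where the last term is controlled by the upper bound on $\delta$. By Markov's inequality this sum is $o(x\sigma)$ outside an event of probability $e^{-x^2}$. The theorem follows.\qed

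\section{Arithmetic progressions in random sets}\label{sec:AP}

Our lower bounds apply to any hypergraph in which all three mechanisms are available. Call an unweighted $k$-uniform hypergraph on $[N]$ \emph{$(r,s,\gamma)$-rich} if
\begin{enumerate}
\item[(i)] it is $(s-1)$-tuple-regular and $\Delta_r\le1/\gamma$;
\item[(ii)] for each real $u\in[1/\gamma,N]$, some set of at most $u$ vertices contains at least $\gamma u^r$ edges;
\item[(iii)] some $f\colon[N]\to[-1,1]$ satisfies $\sum_{|S|=s}(d(S)-\bar d_s)f_S\ge\gamma N^r$.
\end{enumerate}
The following is proved in Section~\ref{sec:LB}.

\begin{prop}\label{prop:LB}
There are $c,C>0$, depending only on $k,\gamma,\tau$, such that every $(r,s,\gamma)$-rich hypergraph satisfies
\[
\pr{D^{\HH}(B_m)\ge a}\ge c\exp(-C\Psi(a))
\]
for all $m\le(1-\tau)N$ and $1\le a\le cm^r$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:AP}]
By taking $c$ small we may assume that $N$ is large. The $k$-term progressions form a hypergraph in which each pair lies in exactly $\binom k2$ edges. Theorem~\ref{thm:reg} with $r=2$ and $s=3$ gives the upper bound.

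For the lower bound we check that this hypergraph is $(2,3,\gamma)$-rich for some $\gamma=\gamma(k)$. Property (i) is clear, and intervals give (ii). For (iii) take
\[
f(x):=\tfrac12\big(\cos(2\pi x/N)+\cos(4\pi x/N)\big).
\]
Its Fourier coefficients $\hat f(y)$ equal $1/4$ for $y=\pm1,\pm2$, and vanish elsewhere. We have
\[
\sum_{|S|=3}d(S)f_S=\frac12\sum_{0\le i_1<i_2<i_3<k}\ \sum_{x,b\in\Z/N\Z}f(x+i_1b)f(x+i_2b)f(x+i_3b)+O(N).
\]
Each inner sum equals $N^2\sum\hat f(y_1)\hat f(y_2)\hat f(y_3)$, taken over $y_1+y_2+y_3=i_1y_1+i_2y_2+i_3y_3=0$, and so is non-negative. For $(i_1,i_2,i_3)=(0,1,2)$ the term $y=(1,-2,1)$ contributes $N^2/64$. Finally, $\sum_xf(x)=0$ gives $\sum_{|S|=3}f_S=\frac13\sum_xf(x)^3=O(N)$, while $\bar d_3=O(1/N)$. So (iii) holds, and Proposition~\ref{prop:LB} applies.
\end{proof}

\section{Lower bounds}\label{sec:LB}

Theorem~\ref{thm:sharp} follows from Proposition~\ref{prop:LB} and the next statement, which is proved in the appendix.

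\begin{prop}\label{prop:exists}
There is $\gamma=\gamma(k)>0$ such that, for infinitely many $N$, there is an $(r,s,\gamma)$-rich $k$-uniform hypergraph on $[N]$ with $\Delta_r=1$.
\end{prop}

To prove Proposition~\ref{prop:LB} we show that~\eqref{eq:moments} can be reversed. Until the end of that proof $\HH$ is $(r,s,\gamma)$-rich, $\tau\le1/2$, $m\le(1-\tau)N$, and constants may depend on $\gamma$ and $\tau$.

\begin{lemma}\label{lem:LB}
There are constants $c_0,K_0>0$ such that $\|D^{\HH}(B_m)_+\|_q\gtrsim R(q)$ for every odd $q$ with $3\le q\le c_0m$ and $R(q)\ge K_0$.
\end{lemma}

\begin{proof}
Take $p:=(1+\tau)t\le1-\tau^2$. Using $p$ in place of $t$ changes each $R_i$ only by a constant factor. Write $F:=F(B_p)$ and $Y:=\sum_{j\ge s}X_j(d)$. Since $\bar d_j\lesssim N^{r-j}$, \eqref{eq:expand} and Lemma~\ref{lem:levels}(i) give
\begin{equation}\label{eq:FY}
\|F-Y\|_q\lesssim R_2(q).
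\end{equation}
We consider the three mechanisms in turn.

\emph{A global bias.} Let $\theta:=c\sqrt{q/m}$ with $c$ small, and let $f$ be as in (iii). Let $\phi$ be the density, with respect to the law of $B_p$, of the product measure with marginals $p(1+\theta f(v))$. Then
\[
\E[\phi F]=p^k\sum_{j\ge s}\theta^j\sum_{|S|=j}(d(S)-\bar d_j)f_S\ge\mu\big(\gamma\theta^s-O(\theta^{s+1})\big)\gtrsim R_2(q).
\]
Also $\E\phi^2\le\exp(pN\theta^2/(1-p))=e^{O(q)}$. By H\"older's inequality, $\E[\phi F]\le\|F_+\|_q(\E\phi^2)^{1/q}$. So $\|F_+\|_q\gtrsim R_2(q)$, and with~\eqref{eq:FY} this yields
\begin{equation}\label{eq:Fplus}
\|F_+\|_q\gtrsim R_2(q)+\|Y_+\|_q.
\end{equation}

\emph{A dense set.} Suppose that $R_3(q)$ exceeds a large constant. Let $U$ be given by (ii) with $u=q/\ell$. Then $\pr{U\subseteq B_p}\ge e^{-q}$ and $\E[Y\mid U\subseteq B_p]\ge(1-p)^k\gamma u^r$. Hence $\|Y_+\|_q\gtrsim R_3(q)$.

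\emph{A Poisson fluctuation.} Suppose that $R_1(q)\ge4$. If $p\le1/2$ let $\xi':=\xi$. Otherwise let the $\xi'_v$ be independent and uniform on $\{\pm(1-p)\}$, and generate $B_p$ by including $v$ with conditional probability $p+\xi'_v$. In both cases $\E[\xi_v\mid\xi']=\xi'_v$, all moments of $\xi'_v$ are non-negative, and $\pr{\xi'_v=1-p}\ge p/2$.

Now $Y':=\E[Y\mid\xi']$ is a polynomial in $\xi'$ with non-negative coefficients, so $\E (Y')^q\ge0$. As $q$ is odd, $\|Y_+\|_q\ge\|Y'_+\|_q\ge\|Y'\|_q/2$. Let $b,n$ be positive integers with $2bn\le q$. Then $n\le\gamma N^r\le h$ if $c_0$ is small. In the expansion of $\E(Y')^{2bn}$ keep only the sequences of $n$ distinct edges, each repeated $2b$ times. This gives
\[
\E(Y')^{2bn}\ge\binom hn\frac{(2bn)!}{((2b)!)^n}\Big(\frac p2\Big)^{kn}(1-p)^{2bnk},
\]
and so $\|Y'\|_q\gtrsim n(\mu/n)^{1/(2b)}$.

Take $b:=\lceil\log(1+\sqrt{q/\mu})\rceil$ and $n:=\lfloor q/2b\rfloor$. If $b=1$, the bound has order $\sqrt{\mu q}\gtrsim R_1(q)$. If $b\ge2$, then $q/2b\ge R_1(q)/4\ge1$ and $(\mu/n)^{1/(2b)}\ge(\mu/q)^{1/(2b)}\ge1/e$. In both cases $\|Y_+\|_q\gtrsim R_1(q)$.

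\smallskip
The largest of the $R_i(q)$ is $\Omega(K_0)$, so for large $K_0$ it follows from~\eqref{eq:Fplus} that $\|F_+\|_q\gtrsim R(q)$. Let $\mathcal E$ be the event $m\le|B_p|\le2m$. It fails with probability at most $2e^{-cm}$. Lemma~\ref{lem:levels} gives $\|F\|_{2q}\lesssim R(q)$, so by Cauchy--Schwarz
\[
\|1_{\mathcal E^c}F\|_q\lesssim e^{-cm/(2q)}R(q).
\]
For small $c_0$ we deduce $\|1_{\mathcal E}F_+\|_q\gtrsim R(q)$. Conditioning on $|B_p|$ and applying Lemma~\ref{lem:transfer} gives $\|1_{\mathcal E}F_+\|_q\lesssim\|D^{\HH}(B_m)_+\|_q$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LB}]
Write $D:=D^{\HH}(B_m)$ and take $p=t$. Let $q$ be the least odd integer exceeding $K(1+\Psi(a))$, where $K$ is a large constant. By~\eqref{eq:R}, $R(q)\ge\sqrt K\,a\ge K_0$.

Suppose first that $q\le c_0m$. Lemma~\ref{lem:LB} gives $\|D_+\|_q\gtrsim R(q)$, so $\|D_+\|_q\ge2a$ if $K$ is large. By~\eqref{eq:moments}, $\|D_+\|_{2q}\lesssim R(q)$. The Paley--Zygmund inequality for $D_+^q$ now gives
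\[
\pr{D\ge a}\ge(1-2^{-q})^2\big(\|D_+\|_q/\|D_+\|_{2q}\big)^{2q}\ge e^{-O(q)},
\]
which is the required bound.

Suppose instead that $q>c_0m$. The condition $1\le a\le cm^r$ makes $m$ large, so $\Psi(a)\gtrsim m$, with a constant independent of $c$. From $\Psi_2\gtrsim m$ we get $a\gtrsim\mu$. For small $c$ this excludes $k=r$, where $\mu=m^r$. By (ii) there is a set $U$ containing at least $a+L^{\HH}(m)$ edges, with $|U|\lesssim a^{1/r}$. For small $c$ we have $|U|\le m/2$, and so
\[
\pr{D\ge a}\ge\pr{U\subseteq B_m}\ge(t/2)^{|U|}\ge e^{-O(\Psi_3)}.
\]
It remains to show that $\Psi_3\lesssim\Psi(a)$. Since $k>r$,
\[
m\lesssim\Psi_3=m(a/\mu)^{1/r}\,t^{(k-r)/r}\ell\lesssim m(a/\mu)^{1/r}\,t^{1/(2r)}.
\]
This gives $\Psi_3\lesssim\Psi_2$, because $1/r\le2/s$ and $a\gtrsim\mu$. It also gives $a/\mu\gtrsim t^{-1/2}$, whence $\Psi_1\gtrsim a\ell\ge\Psi_3$.
\end{proof}

We finish by taking complements to treat $m$ close to $N$.

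\begin{prop}\label{prop:dense}
Let $s=r$, $N/2\le m<N$ and $n:=N-m$. There are $c,C>0$, depending only on $k$, such that every $(r-1)$-tuple-regular $\HH$ satisfies
\[
\pr{|D^{\HH}(B_m)|\ge a\Delta_r}\le2\exp(-ca^{2/r}/n)\qquad(a>0).
\]
For the hypergraphs of Proposition~\ref{prop:exists}, this probability is at least $c\exp(-Ca^{2/r}/n)$ whenever $1\le a\le cn^r$.
\end{prop}

\begin{proof}
For $r\le j\le k$ let $\HH_j$ be the $j$-uniform hypergraph with weights $d(S)$. It is $(r-1)$-tuple-regular, with maximum $r$-degree $O(\Delta_r)$. Inclusion--exclusion and regularity give
\[
D^{\HH}(B_m)=\sum_{j=r}^k(-1)^jD^{\HH_j}([N]\setminus B_m).
\]
The upper bound follows from Theorem~\ref{thm:reg} and Remark~\ref{rem:compare}.

For the lower bound let $\tau=\tau(k)$ be small. If $n\ge\tau N$, use Theorem~\ref{thm:sharp} and $\Psi\le\Psi_2$. If $n<\tau N$, we may assume by monotonicity that $x:=a^{2/r}/n\ge1$. As $\Delta_r=1$, the hypergraph $\HH_r$ is unweighted and $(r,r,\gamma)$-rich. So the term $j=r$ has absolute value at least $2a$ with probability $e^{-O(x)}$, where the constant does not depend on $\tau$. By Remark~\ref{rem:compare}, each term $j>r$ exceeds $a/k$ in absolute value with probability at most $2e^{-\Omega(x\log(1/\tau))}$. Taking $\tau$ small completes the proof.
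\end{proof}

\section{Concluding remarks and open questions}\label{sec:final}

Two candidate exponents for regular $3$-uniform hypergraphs are discussed in~\cite[Section~7]{FGSS}. In our normalisation, with $\mu=m^3/N$, they are $a/\sqrt\mu$, which the authors expected to be valid, and the stronger $aN/m^2=\Psi_2(a)$. Theorems~\ref{thm:reg} and~\ref{thm:sharp} with $r=s=2$ decide both. For $\mu\ge1$ the first is valid when $a\le\mu\log^2(e/t)$, and fails when $\mu\log^2N\ll a\ll m^2$. The second is valid when $m\le a\le(tm\log(e/t))^2$. It fails, for instance, when $m\approx N^{0.9}$ and $a=\mu$.

Several questions remain. We have not found the leading constants in Theorem~\ref{thm:AP}, nor treated progressions with $N-m=o(N)$. We have also not determined the optimal bound for the lower tail alone, where a dense set should be of less help. Finally, Theorem~\ref{thm:reg} is optimal as a function of $a$, $m$ and $N$, and for every value of $\Delta_r$ if weights are allowed. Unweighted hypergraphs with a prescribed large $\Delta_r$ may satisfy stronger bounds.

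\section{Appendix: The extremal hypergraphs}

A \emph{partial $(r,K)$-system} is a family of $K$-sets, called blocks, such that each $r$-set lies in at most one block. It is a \emph{Steiner system} if each $r$-set lies in exactly one. We use the following consequence of the minimum degree version of the existence of designs~\cite{Kee,GKLO}, applied to the uncovered $r$-sets.

\begin{theorem}\label{thm:designs}
For $K>r\ge1$ there is $\eps_0\in(0,1)$ such that the following holds for all large $N$ with $\binom{K-i}{r-i}\mid\binom{N-i}{r-i}$ for $0\le i<r$. Every partial $(r,K)$-system whose blocks lie within a set of at most $\eps_0N$ vertices extends to a Steiner system on $[N]$.
\end{theorem}

The divisibility conditions hold whenever $N\equiv K\pmod{(K!)^2}$.

\begin{proof}[Proof of Proposition~\ref{prop:exists}]
Fix $K>k$ and a $k$-uniform hypergraph $\mathcal F$ on $K$ vertices in which every $(s-1)$-set has degree $1$. For $s=1$ this is a single edge, and for $s\ge2$ it exists by Theorem~\ref{thm:designs}. Note that $\mathcal F$ is not $s$-tuple-regular: $s-1$ vertices of an edge, together with a vertex outside that edge, form a set of degree $0$.

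Let $N$ be as in Theorem~\ref{thm:designs}. Choose disjoint sets $U_i\subseteq[N]$ with $|U_i|=2^i$, for all $i$ with $K\le2^i\le\eps_0N/2$. On each $U_i$ take a maximal partial $(r,K)$-system. Every $K$-subset of $U_i$ meets some block in at least $r$ vertices, so there are at least $\binom{2^i}r\binom Kr^{-2}$ blocks. Extend the union of these systems to a Steiner system on $[N]$. Form $\HH$ by placing a copy of $\mathcal F$ on each block.

Two blocks share fewer than $r\le k$ vertices, so no edge is repeated. Since $s-1\le r$, all $(s-1)$-sets lie in the same number of blocks, and each such block contributes exactly one edge through the set. Hence $\HH$ is $(s-1)$-tuple-regular, and $\Delta_r=1$. This is (i). The sets $U_i$ give (ii). Both properties hold however the copies are placed.

For (iii), choose $f\in\{\pm1\}^N$ uniformly at random. On each block choose the copy $\mathcal G$ of $\mathcal F$ which maximises
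\[
P_{\mathcal G}(f):=\sum_{|S|=s}d_{\mathcal G}(S)f_S.
\]
Each $P_{\mathcal G}$ has mean zero. The functions $P_{\mathcal G}$ on a given block are not all equal, because $\mathcal F$ is not $s$-tuple-regular. So $\E\max_{\mathcal G}P_{\mathcal G}(f)=c_1>0$, where $c_1$ depends only on $\mathcal F$. The number $\bar d_s$ does not depend on the placements, and $\E f_S=0$. Therefore
\[
\E\sum_{|S|=s}(d(S)-\bar d_s)f_S=c_1\binom Nr\binom Kr^{-1}.
\]
Some $f$, with its choice of placements, attains at least this value, which gives (iii).
\end{proof}

\end{document}
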